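\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\XS}{X_\Sigma}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\rmin}{r_{\min}}
\newcommand{\dmin}{d_{\min}}

\begin{document}
\title{The optimal stability dimension for algebraic maps from real
projective spaces to toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
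\maketitle

\begin{abstract}
Kozlowski, Ohno and Yamaguchi proved that the tuples of forms which define maps
from $\RP^m$ to a smooth compact toric variety approximate the continuous maps
in homology through dimension $(2\rmin-m-1)\dmin-2$. We replace homology by
homotopy and raise the slope $2\rmin-m-1$ to $2\rmin-2$, which is optimal and
independent of $m$. For free maps we find the exact stability dimension, apart
from one special family of degrees. For maps of degree $d$ to $\CP^n$ it is
$2n(d+1)-2m+1$.
\end{abstract}

\section{Introduction.}

Segal \cite{Se} showed that the rational maps of degree $d$ from $S^2$ to
$\CP^n$ have the same homotopy groups as the continuous maps in a range that
grows linearly with $d$. Mostovoy \cite{Mo1,Mo2} found an analogue for the source
$\CP^m$, and Mostovoy and Mungu\'ia-Villanueva \cite{MV} treated toric targets.
The Atiyah--Jones problem asks for the largest range in a theorem of this kind.

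When the source is $\RP^m$, the finite dimensional models are spaces of tuples of
forms with a condition on their common real zeros \cite{AKY}. Let $\XS$ be a
smooth compact toric variety, $\rmin$ the least size of a primitive collection
of its fan, and $\dmin$ the least degree of the forms. The main theorem of
Kozlowski, Ohno and Yamaguchi \cite{KOY} gives, for $2\le m\le2\rmin-2$, a
homology equivalence through dimension
\begin{equation}\label{old}
(2\rmin-m-1)\dmin-2 .
\end{equation}
For projective targets Kozlowski and Yamaguchi \cite{KY1,KY2} obtained
equivalences up to dimension $(n-m)(d+1)-1$ for $\RP^n$, and up to dimension
$(2n-m+1)(d+1)-1$ for $\CP^n$. These are homotopy equivalences except for the
largest admissible $m$, where only homology is treated. To our knowledge these
are the best general bounds available. In each of them the slope decreases with
$m$ and finally drops to $1$.

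We show that this loss does not really occur. Under the hypotheses of \cite{KOY},
and for $\dmin\ge2$, the same map is at least
\[
\bigl((2\rmin-2)\dmin-2m+1\bigr)\text{-connected},
\]
also when $m=2\rmin-2$. Our precise bounds take each primitive collection into
account separately. For free maps we prove that the bound is exact, outside one
special family of degrees.

The earlier proofs use the simplicial resolutions of Vassiliev \cite{Va1} and
Mostovoy \cite{Mo2}, and they stop when interpolation first fails, at about $d$
points. We use no resolutions. We raise the degree of one real coordinate at a
time. All that matters about this coordinate is its sign on the zero set of the
others, and prescribing signs is a convex problem. It can be unsolvable only when
the zero set contains points that impose dependent conditions on forms of degree
$d$. Such configurations are rare, and no family of them contributes earlier than
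the collinear ones. Collinear points with alternating signs also produce a
homology class that shows the bound to be sharp.

Several of the ingredients are classical. Changing one coordinate at a time is
the idea behind the removal of singularities of Gromov and Eliashberg \cite{GE}.
The tangent space computation in Lemma \ref{dim} is that of Terracini's lemma
\cite{Te}, and the use of alternation goes back to Chebyshev. Passing to the limit
by Weierstrass approximation is as in \cite{Va1,Mo1}. Dependent configurations
were used by Banerjee \cite{Ba} to study error terms for complex discriminant
complements.

The plan is as follows. The results are stated in \S\ref{s2} and recast in real
coordinates in \S\ref{s3}. In \S\ref{s4} we estimate the dimension of the space of
dependent configurations. The lower bounds are proved in \S\ref{s5} and the upper
bound in \S\ref{s6}. We return to toric varieties in \S\ref{s7}. In \S\ref{s8} we
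treat the target $\RP^n$, where we also prove a conjecture from \cite{AKY}, and we
list what remains open.

\section{Toric varieties and the main results.}\label{s2}

\subsection{Toric varieties and spaces of polynomials.}

\paragraph{Homogeneous coordinates.}
Let $\Sigma$ be a complete smooth fan in $\R^n$ whose rays have primitive
generators $\mathbf n_1,\dots,\mathbf n_r$. A set $P\subset\{1,\dots,r\}$ is a
\emph{primitive collection} if it is minimal among the sets whose generators lie
in no common cone. Put
\[
\rmin=\min_P|P|,\qquad
U_\Sigma=\C^r\setminus\bigcup_P\{w: w_i=0\text{ for all }i\in P\}.
\]
The group $G_\Sigma$ of those $\mu\in(\C^*)^r$ with
$\prod_i\mu_i^{\langle v,\mathbf n_i\rangle}=1$ for all $v\in\Z^n$ is isomorphic to
$(\C^*)^{r-n}$. There is a principal $G_\Sigma$-bundle $p:U_\Sigma\to\XS$, and
$\XS$ is simply connected (see \cite{CLS} and \cite{KOY}).

\paragraph{Assumptions.}
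As in \cite{KOY}, we assume in this section that
\begin{equation}\label{ass}
2\le m\le2\rmin-2,\qquad D=(d_1,\dots,d_r)\in(\Z_{\ge1})^r,\qquad
\textstyle\sum_id_i\mathbf n_i=0 .
\end{equation}

\paragraph{Spaces of polynomials.}
Let $A_{D,\Sigma}(m)$ be the space of tuples $f=(f_1,\dots,f_r)$ of complex forms
in $z_0,\dots,z_m$, of degrees $d_1,\dots,d_r$, which map $\R^{m+1}\setminus\{0\}$
into $U_\Sigma$. Let $o=(1,0,\dots,0)$ and $g\in A_{D,\Sigma}(m-1)$. We use the
following three spaces of \cite{KOY}:
\begin{align*}
\widetilde{A_D}(m,\XS)&=A_{D,\Sigma}(m)/G_\Sigma,\\
A_D(m,\XS)&=\{f\in A_{D,\Sigma}(m): f(o)=(1,\dots,1)\},\\
A_D(m,\XS;g)&=\{f\in A_{D,\Sigma}(m): f|_{z_m=0}=g\}.
\end{align*}
They are connected (see \S\ref{s3}). We do not require $g$ to be based.

\paragraph{Spaces of mappings.}
Sending $f$ to $p\circ f$ defines maps
\begin{align*}
j_D&:\widetilde{A_D}(m,\XS)\to\Map_D(\RP^m,\XS),\\
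i_D&:A_D(m,\XS)\to\Map^*_D(\RP^m,\XS),\\
i'_D&:A_D(m,\XS;g)\to F_D(\RP^m,\XS;g).
\end{align*}
The targets are the path components containing the image in the space of free
maps, of based maps, and of maps extending $p\circ g$, respectively. The last of
these three spaces is homotopy equivalent to $\Omega^m\XS$. It is connected unless
$m=2$.

A map is \emph{$N$-connected} if it is bijective on $\pi_i$ for $i<N$ and
surjective on $\pi_N$. The same then holds in homology.

\subsection{The main results.}

For a primitive collection $P$ put $d_P=\min_{i\in P}d_i$ and
$b_P=\#\{i\in P: d_i>d_P\}$. Define
\begin{align*}
N'(D;m)&=\min_P\bigl\{(2|P|-m-1)d_P+(m-1)\max(d_P-2,0)\bigr\}-1,\\
N^*(D;m)&=\min_P\bigl\{(2|P|-2)(d_P+1)\bigr\}-2m+1,\\
N(D;m)&=\min_P\bigl\{(2|P|-2)(d_P+1)+\max(2b_P-1,0)\bigr\}-2m+1 .
\end{align*}
If $\dmin\ge2$, then $N'(D;m)=\min_P\{(2|P|-2)d_P\}-2m+1$.

\begin{thm}\label{main}
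Assume \eqref{ass}. For every $g\in A_{D,\Sigma}(m-1)$, the map $i'_D$ is
$N'(D;m)$-connected.
\end{thm}

In particular $i'_D$ is an isomorphism on homotopy and homology groups through the
dimension \eqref{old} increased by $(m-1)\max(\dmin-2,0)$.

\begin{thm}\label{free}
Assume \eqref{ass}. The map $i_D$ is $N^*(D;m)$-connected, and the map $j_D$ is
$N(D;m)$-connected.
\end{thm}

\begin{thm}\label{sharp}
Assume \eqref{ass} and put $N=N(D;m)$. Suppose that the minimum defining $N$ is
attained at some $P$ with $\max_{i\in P}d_i\ne d_P+1$.
\begin{enumerate}
\item[\rm(i)] The relative group $H_{N+1}(j_D;\Z/2)$ is non-zero. Thus $j_D$ is not
$(N+1)$-connected, and it is not a homology equivalence through dimension $N+1$.
\item[\rm(ii)] For some $g\in A_{D,\Sigma}(m-1)$, the map $i'_D$ is not
$(N+1)$-connected.
\end{enumerate}
\end{thm}

The extra hypothesis holds for every multiple $D=tD_0$ with $t\ge2$. Since
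$N(D;m)-N'(D;m)<4r$, part (ii) shows that in these degrees Theorem \ref{main} is
optimal up to an additive constant independent of $D$.

\begin{crl}\label{cpn}
Let $\XS=\CP^n$, $2\le m\le2n$ and $D=(d,\dots,d)$ with $d\ge1$. Then $j_D$ and $i_D$
are $\bigl(2n(d+1)-2m+1\bigr)$-connected, and for neither map can this number be
increased.
\end{crl}

\begin{rmk}
Corollary \ref{cpn} exceeds the bound of \cite{KY2} by $(m-1)(d-1)$. For $m=2n$ it
replaces a homology range $d$ by the homotopy range $2n(d-1)+1$. For the
restricted map $i'_D$ with target $\CP^n$, Theorem \ref{main} exceeds the bound of
\cite{KY2} once $(m-1)(d-2)>2n-m+1$, but not for smaller $d$.
\end{rmk}

\begin{exa}
Let $\XS$ be the Hirzebruch surface $H(k)$ with $k\ge1$, and let $m=2$. The
primitive collections are $\{1,3\}$ and $\{2,4\}$, and $D=(d_1,d_2,d_1,d_2+kd_1)$.
The range given in \cite{KOY} is $\min(d_1,d_2)-2$, in homology. By Theorems
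\ref{free} and \ref{sharp}, the connectivity of $j_D$ is exactly
$\min(2d_1-1,2d_2)$. (If $kd_1=1$, the minimum is attained at $\{1,3\}$, so Theorem
\ref{sharp} always applies.)
\end{exa}

\section{Real coordinate arrangements.}\label{s3}

In \S\S\ref{s3}--\ref{s6} we allow any $m\ge1$. Let $\QQ$ be a non-empty family of
subsets of $\{1,\dots,q\}$, none containing another, such that
\begin{equation}\label{size}
|Q|\ge m+2\quad\text{for all }Q\in\QQ .
\end{equation}
Let $Z\subset\R^q$ be the union of the subspaces $\{y: y_l=0\text{ for all }l\in Q\}$,
$Q\in\QQ$.

We regard real forms as functions on the unit sphere $S^m$ and write $\HH_d$ for
the space of those of degree $d$. Thus $\HH_d\subset\HH_{d+2}$. A function $\phi$ on
$S^m$ has \emph{parity} $d$ if $\phi(-x)=(-1)^d\phi(x)$. To evaluate it at a point of
$\RP^m$ we choose a unit vector over that point. Zeros, and products of two
functions of the same parity, do not depend on the choice.

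\begin{dfn}
Let $\delta\in(\Z_{\ge1})^q$. We consider three boundary conditions $(L,g)$, where
$L\subset\RP^m$ and $g\in\prod_l\HH_{\delta_l}$.
\begin{itemize}
\item \emph{The free case}: $L=\emptyset$.
\item \emph{The based case}: $L=\{o\}$ and $g_l=z_0^{\delta_l}$.
\item \emph{The restricted case}: $L=\{z_m=0\}$ and $g(x)\notin Z$ for $x\in L$.
\end{itemize}
Let $\FF$ be the space of continuous maps $u:S^m\to\R^q\setminus Z$ such that $u_l$
has parity $\delta_l$ and $u=g$ on $L$. Put
\[
V_\delta=\Bigl\{f\in\prod_l\HH_{\delta_l}: f=g\text{ on }L\Bigr\},\quad
A_\delta=V_\delta\cap\FF,\quad \HH^0_d=\{h\in\HH_d: h|_L=0\}.
\]
When entries of $\delta$ are raised by even numbers we keep the same function $g$.
Then $\FF$ is unchanged, while $V_\delta$ and $A_\delta$ grow.
\end{dfn}

For $Q\in\QQ$ let $d_Q=\min_{l\in Q}\delta_l$ and $b_Q=\#\{l\in Q:\delta_l>d_Q\}$. Put
\[
\kappa_Q(\delta)=
\begin{cases}
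(|Q|-2)(d_Q+1)-2m+2+\max(b_Q-1,0)&\text{(free)},\\
(|Q|-2)(d_Q+1)-2m+2&\text{(based)},\\
(|Q|-m-1)d_Q+(m-1)\max(d_Q-2,0)&\text{(restricted)},
\end{cases}
\]
and $\kappa(\delta)=\min_Q\kappa_Q(\delta)$. By \eqref{size} these numbers are
positive. They do not decrease when an entry of $\delta$ is raised; in the free case
this is because $\max(b_Q-1,0)\le|Q|-2$. They tend to infinity with
$\min_l\delta_l$.

\begin{thm}\label{real}
In all three cases the inclusion $A_\delta\subset\FF$ is
$(\kappa(\delta)-1)$-connected.
\end{thm}

\begin{thm}\label{realsharp}
In the free case, suppose that $|Q'\setminus Q|\ge2$ for all distinct $Q,Q'\in\QQ$.
Suppose also that $\kappa(\delta)=\kappa_Q(\delta)$ for some $Q$ such that the
numbers $\delta_l$, $l\in Q$, are all equal, or at least two of them are $\ge d_Q+2$.
Then $H_{\kappa(\delta)}(\FF,A_\delta;\Z/2)\ne0$.
\end{thm}

\paragraph{General position.}
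A semialgebraic set is a finite union of submanifolds \cite{BCR}. Hence a map from a
compact manifold of dimension $<\kappa$ to an affine space can be moved off a
semialgebraic set of codimension $\ge\kappa$ by an arbitrarily small homotopy. So an
inclusion $B\subset M$ of open sets is $(\kappa-1)$-connected if $M\setminus B$ lies
in such a set.

For example, evaluation $V_\delta\to\R^q$ is onto at each point outside $L$. So
$V_\delta\setminus A_\delta$ has codimension at least $\min|Q|-m\ge2$, and $A_\delta$
is non-empty and connected. By Theorem \ref{real}, so is $\FF$.

\begin{lmm}\label{dense}
Let $\delta=\delta^0\le\delta^1\le\cdots$ be tuples with the same parities, all of
whose entries tend to infinity. Every map $(D^i,S^{i-1})\to(\FF,A_\delta)$ is
homotopic, as a map of pairs, to a map with image in some $A_{\delta^t}$.
\end{lmm}

\begin{proof}
The space $\FF$ is open in the affine Banach space obtained by dropping the
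condition of avoiding $Z$. We first check that $\bigcup_tV_{\delta^t}$ is dense in
that space. Let $\phi$ be continuous, of parity $d$, and zero on $L$. Extend it to the
unit ball by $|x|\phi(x/|x|)$, and approximate the extension uniformly by a polynomial
$h$. Let $\pi$ be the orthogonal projection onto the linear subspace of $\R^{m+1}$
that defines $L$. The part of parity $d$ of $h-h\circ\pi$ also approximates $\phi$, and
on $S^m$ it belongs to $\HH^0_{d+2t}$ for large $t$. This proves density.

Now triangulate $D^i$ finely. Move the images of the interior vertices slightly into
some $V_{\delta^t}$, keep those of the boundary vertices, and extend linearly over
the simplices. The straight line homotopy to the new map stays in $\FF$, and on
$S^{i-1}$ it stays in $V_\delta$.
\end{proof}

\section{Dependent configurations.}\label{s4}

\begin{dfn}
Let $H\subset\HH_e$ be a linear subspace. A finite set $T\subset\RP^m$ is
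\emph{$H$-independent} if the evaluations at its points are linearly independent in
$H^*$. It is an \emph{$H$-circuit} if it is dependent and all its proper subsets are
independent. The relation among the evaluations is then unique up to a scalar, and all
its coefficients are non-zero. An \emph{$e$-circuit} is an $\HH_e$-circuit.
\end{dfn}

Products of linear forms show that any $e+1$ points are $\HH_e$-independent. So an
$e$-circuit has at least $e+2$ points.

\begin{lmm}\label{dim}
Let $e\ge1$. The ordered $e$-circuits with $k$ points form a semialgebraic subset of
$(\RP^m)^k$ of dimension at most $(m+1)k-me-2$. If $e\ge2$, those not contained in a
line form a subset of dimension at most $(m+1)k-me-3$.
\end{lmm}

\begin{proof}
The question is local, so we work in an affine chart $\R^m$, where $\HH_e$ is the
space of polynomials of degree $\le e$. Let $C$ be either of the two sets, and let
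\[
\widetilde C=\Bigl\{(x,\lambda)\in C\times(\R^*)^k:
\sum_a\lambda_ah(x_a)=0\text{ for all }h\in\HH_e\Bigr\}.
\]
Then $\dim\widetilde C=\dim C+1$. A vector $(\dot x,\dot\lambda)$ tangent at
$(x,\lambda)$ to a submanifold contained in $\widetilde C$ satisfies
\[
\sum_a\bigl(\dot\lambda_ah(x_a)+\lambda_a\,dh_{x_a}(\dot x_a)\bigr)=0
\qquad(h\in\HH_e).
\]
As no $\lambda_a$ is zero, the rank of this linear system is the rank $\rho$ of the map
that sends $h$ to its $1$-jets at the points of $T=\{x_1,\dots,x_k\}$. It therefore
suffices to show that $\rho\ge me+1$, with strict inequality if $e\ge2$ and $T$ is not
collinear.

Choose linear coordinates $t,y_1,\dots,y_{m-1}$ such that $t$ is injective on $T$. Let
$R\subset\HH_e$ consist of the polynomials
\[
\alpha(t)+\sum_iy_i\beta_i(t),\qquad\deg\alpha\le e,\quad\deg\beta_i\le e-1 .
\]
Then $\dim R=me+1$. Suppose that such a polynomial has zero $1$-jets on $T$.
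Differentiating in $y_i$ shows that $\beta_i$ has $k\ge e+2$ roots, so $\beta_i=0$. Then
$\alpha=0$ for the same reason. Hence $\rho\ge me+1$.

Suppose that $\rho=me+1$ and $e\ge2$. Then every element of $\HH_e$ has the same
$1$-jets on $T$ as some element of $R$. Apply this to $y_i^2t^c$ for $0\le c\le e-2$,
and differentiate in $y_i$. We obtain polynomials $\theta_c$ of degree $\le e-1$ with
$y_it^c=\theta_c(t)$ on $T$. For $c<e-2$, the polynomial $t\theta_c-\theta_{c+1}$ has
degree $\le e$ and $k$ roots, so it is zero. Thus $\theta_{e-2}=t^{e-2}\theta_0$, which
forces $\deg\theta_0\le1$. Each $y_i$ is therefore an affine function of $t$ on $T$, and
$T$ is collinear.
\end{proof}

\begin{lmm}\label{higher}
Let $d'>d\ge1$. An $\HH^0_d$-circuit $T\subset\RP^m\setminus L$ is
$\HH^0_{d'}$-independent.
\end{lmm}

\begin{proof}
A single point outside $L$ is $\HH^0_d$-independent, so $|T|\ge2$. Given $x\in T$, choose
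another point $x'\in T$. As $T\setminus\{x'\}$ is independent, some $h\in\HH^0_d$ vanishes
on $T\setminus\{x,x'\}$ but not at $x$. Multiply $h$ by a form of degree $d'-d$ that
vanishes at $x'$ but not at $x$.
\end{proof}

\section{Raising one degree.}\label{s5}

Fix an index $j$ such that $d=\delta_j$ is a \emph{smallest} entry of $\delta$. Let
$\delta'$ be obtained from $\delta$ by adding $2$ to $\delta_j$.

\begin{dfn}\label{defB}
For $f\in A_{\delta'}$, let $S(f)$ be the compact set of those $x\in\RP^m$ for which
there is a $Q\in\QQ$ with $j\in Q$ and $f_l(x)=0$ for all $l\in Q\setminus\{j\}$. Let
$V^j=\{h\in\HH_d: h=g_j\text{ on }L\}$, and put
\[
B=\{f\in A_{\delta'}:\text{there is an }h\in V^j\text{ with }hf_j>0\text{ on }S(f)\}.
\]
\end{dfn}

The set $S(f)$ does not depend on $f_j$, and $f_j$ has no zero on it. If $f_j$ is
replaced by another function with no zero on $S(f)$, the tuple still avoids $Z$.

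\begin{lmm}\label{convex}
The set $B$ is open in $A_{\delta'}$, and $A_\delta\subset B$ is a homotopy equivalence.
\end{lmm}

\begin{proof}
Taking $h=f_j$ shows that $A_\delta\subset B$. For fixed $h$, the set of pairs $(f,x)$ with
$x\in S(f)$ and $h(x)f_j(x)\le0$ is closed. As $\RP^m$ is compact, the condition in
Definition \ref{defB} is open in $f$. It is convex in $h$. A partition of unity therefore
gives a continuous map $\sigma:B\to V^j$ with $\sigma(f)f_j>0$ on $S(f)$. Replace $f_j$ by
$(1-t)f_j+t\sigma(f)$, for $0\le t\le1$. This homotopy preserves both $B$ and $A_\delta$,
and it ends in $A_\delta$.
\end{proof}

\begin{prp}\label{codim}
The set $A_{\delta'}\setminus B$ lies in a semialgebraic subset of $V_{\delta'}$ of
codimension at least $\kappa(\delta)$.
\end{prp}

\begin{proof}
\emph{Step 1: a positive relation.}
Let $f\in A_{\delta'}\setminus B$. On the vector space of pairs $(h,t)\in\HH_d\times\R$
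with $h=tg_j$ on $L$, consider the functionals
\[
\tau(h,t)=t,\qquad\phi_x(h,t)=h(x)f_j(x)\quad(x\in S(f)).
\]
They form a compact set. If they were all positive at some $(h,t)$, then $h/t$ would show
that $f\in B$. By the separation theorem, zero is a convex combination of finitely many of
them. Now $\tau\ne0$, and $\phi_x=f_j(x)^2\tau$ is a positive multiple of $\tau$ for
$x\in S(f)\cap L$. So a point outside $L$ occurs in the combination. Restricting to $t=0$,
we find distinct points $x_1,\dots,x_k\in S(f)\setminus L$ and numbers $\lambda_a>0$ with
\begin{equation}\label{rel}
\sum_{a=1}^k\lambda_af_j(x_a)h(x_a)=0\qquad\text{for all }h\in\HH^0_d .
\end{equation}
Choose such a relation with $k\ge1$ minimal. Then $T=\{x_1,\dots,x_k\}$ is an
$\HH^0_d$-circuit. Indeed, if a proper subset carried a relation, subtracting a suitable
multiple of it from \eqref{rel} would give a shorter relation with positive $\lambda_a$.

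\emph{Step 2: counting conditions.}
For each $a$ choose $Q_a\in\QQ$ containing $j$ such that
\begin{equation}\label{van}
f_l(x_a)=0\qquad(l\in Q_a\setminus\{j\}).
\end{equation}
As $k\le\dim\HH_d+1$, there are finitely many possibilities for $(k,Q_1,\dots,Q_k)$, and we
fix one. Let $Q$ be one of the $Q_a$ of least size, and put $\nu=|Q|$ and $b=b_Q$. Note
that $d_Q=d$. We show that the corresponding tuples $f$ lie in a semialgebraic set of
codimension at least $\kappa_Q(\delta)$.

Let $w$ be the number of indices $l\ne j$ that lie in every $Q_a$ and have $\delta_l=d$.
Then $w\le\nu-b-1$. For fixed $T$, the conditions \eqref{van} on each of these $w$
coordinates have rank $k-1$. The conditions on any other coordinate are independent, by the
definition of a circuit and Lemma \ref{higher}. So \eqref{van} defines an affine subspace
of $V_{\delta'}$ which is empty or has codimension at least $(\nu-1)k-w$. If $T$ varies in
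a semialgebraic family of dimension $\le\mu$, the union of these subspaces has codimension
at least
\begin{equation}\label{count}
(\nu-1)k-w-\mu .
\end{equation}

\emph{Step 3: the principal case.}
Suppose that we are in one of the following situations:
\begin{itemize}
\item the free case, where we put $e=d$;
\item the based case, with \eqref{rel} valid for all $h\in\HH_d$, where we put $e=d$;
\item the restricted case with $d\ge3$, where $\HH^0_d=z_m\HH_{d-1}$ and we put $e=d-1$.
\end{itemize}
In each of them $T$ is an $e$-circuit, so $k\ge e+2$. By Lemma \ref{dim} and
\eqref{size}, the number \eqref{count} is at least
\begin{align*}
(\nu-m-2)k+me+2-w&\ge(\nu-2)(e+2)-2m+2-w\\
&\ge(\nu-2)(e+1)-2m+1+b .
\end{align*}
For $b\ge1$ this is at least $\kappa_Q(\delta)$. For $b=0$ we must improve it by $1$.

If the $Q_a$ are not all equal, their intersection is a proper subset of $Q$. Then
$w\le\nu-2$, which gives the improvement. So suppose that $b=0$ and every $Q_a$ is $Q$. The
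forms $f_l$, $l\in Q\setminus\{j\}$, have degree $d$ and vanish on $T$.

If $d=1$, they vanish on the line through $x_1$ and $x_2$. The odd function $f_j$ has a zero
on this line, contrary to $f\in A_{\delta'}$. Hence $e\ge2$.

Suppose that $T$ lies on a line. As $k\ge d+1$, these forms vanish on the whole line, and so
$f_j$ has no zero on the great circle over it. Thus $d$ is even and $f_j$ has constant sign
on $T$. This contradicts \eqref{rel} for $h=z_m^d$ in the restricted case, and for $h=|z|^d$
in the other two. So $T$ is not collinear, and the second part of Lemma \ref{dim} gives the
improvement.

\emph{Step 4: the remaining cases.}
Consider the restricted case with $d\le2$. Any $d$ points outside $L$ are
$\HH^0_{d'}$-independent for all $d'\ge d$, so $k>d$. Using \eqref{van} only at
$x_1,\dots,x_d$, we obtain codimension at least $(\nu-1)d-md=\kappa_Q(\delta)$.

In the based case it remains to suppose that the sum in \eqref{rel} equals $c\,h(o)$ for all
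$h\in\HH_d$, with $c\ne0$. Then $T\cup\{o\}$ is a $d$-circuit, so $k\ge d+1$. A form of degree
$d$ that vanishes on $T$ also vanishes at $o$, whereas $f_l(o)=1$. Hence $w=0$. The projective
group preserves circuits and is transitive on $\RP^m$, so Lemma \ref{dim} allows us to take
$\mu=(m+1)(k+1)-md-2-m$. Then \eqref{count} equals
\[
(\nu-m-2)k+md+1\ \ge\ (\nu-2)(d+1)-m+1\ \ge\ \kappa_Q(\delta).\qedhere
\]
\end{proof}

\begin{crl}\label{step}
The inclusion $A_\delta\subset A_{\delta'}$ is $(\kappa(\delta)-1)$-connected.
\end{crl}

\begin{proof}
Combine Lemma \ref{convex}, Proposition \ref{codim} and general position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Put $\delta^0=\delta$, and obtain $\delta^{t+1}$ from $\delta^t$ by adding $2$ to a smallest
entry. All entries tend to infinity, and $\kappa(\delta^t)\ge\kappa(\delta)$. By Corollary
\ref{step}, every inclusion $A_\delta\subset A_{\delta^t}$ is $(\kappa(\delta)-1)$-connected.
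Now apply Lemma \ref{dense}.
\end{proof}

\section{Alternating configurations.}\label{s6}

In this section we prove Theorem \ref{realsharp}. We are in the free case, and homology has
coefficients in $\Z/2$. Let $Q$ be as in the theorem, and put $\nu=|Q|$, $d=d_Q$ and
$\kappa=\kappa(\delta)$.

\paragraph{A reduction.}
Add $2$ to smallest entries of $\delta$ until the smallest entry is $d$. If the $\delta_l$ with
$l\in Q$ are all equal, then also add $2$ to one of them. Call the result $\bar\delta$. These
steps do not change $\kappa_Q$, so $\kappa(\bar\delta)=\kappa$. By Corollary \ref{step},
$H_{\kappa-1}(A_{\bar\delta},A_\delta)=0$, and so
$H_\kappa(\FF,A_\delta)\to H_\kappa(\FF,A_{\bar\delta})$ is onto. We may therefore assume that
$d=\min_l\delta_l$ and that
\begin{equation}\label{high}
\text{among the $\delta_l$ with $l\in Q$, one equals $d+2$ or two are $\ge d+2$.}
\end{equation}
Let $I=\{l\in Q:\delta_l=d\}$. Since $b_Q=\nu-|I|\ge1$, we have
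\begin{equation}\label{kap}
\kappa=(\nu-2)(d+2)-2(m-1)-(|I|-1).
\end{equation}
Fix $j\in I$, and let $\delta'$ and $B$ be as in \S\ref{s5}. Choose $\gamma\ge\delta'$ with the
same parities, all entries $\ge d+2$, and $\kappa(\gamma)\ge\kappa+2$. By Theorem \ref{real},
$H_\kappa(A_\gamma,A_\delta)\cong H_\kappa(\FF,A_\delta)$.

\begin{dfn}
Let $\mathcal T$ be the manifold of collinear subsets of $\RP^m$ with $d+2$ elements. Its
dimension is $2(m-1)+d+2$. The points of $S^m$ over $T\in\mathcal T$ cut a great circle into
$2(d+2)$ arcs. A function of parity $d$ \emph{alternates on $T$} if it has strictly opposite
signs at the two ends of every arc.
\end{dfn}

No element of $\HH_d$ alternates on $T$, since it would have $d+2$ zeros on the line without
vanishing there identically.

Regard $\R^I$ as a subspace of $\R^Q$, and write $f_Q=(f_l)_{l\in Q}$. Let
\[
Y\subset A_\gamma\times\mathcal T\times\mathrm P(\R^I)
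\]
consist of the triples $(f,T,[\xi])$, with $|\xi|=1$, such that $f_Q(x)\in\R\xi$ for all
$x\in T$ and the function $\phi=\langle f_Q,\xi\rangle$ alternates on $T$. Let
$\pi:Y\to A_\gamma$ be the projection.

\begin{lmm}\label{cycle}
\begin{enumerate}
\item[\rm(i)] $Y$ is a manifold of dimension $\dim A_\gamma-\kappa$, and $\pi$ is proper.
\item[\rm(ii)] If $(f,T,[\xi])\in Y$ and $f\in A_{\delta'}$, then $\xi=\pm\mathbf e_j$ and
$f\notin B$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) For fixed $(T,[\xi])$, the requirement $f_Q(x)\in\R\xi$ imposes $(\nu-1)(d+2)$ independent
linear conditions on $f\in V_\gamma$. The other requirements are open. So $Y$ is open in a
vector bundle over $\mathcal T\times\mathrm P(\R^I)$, and \eqref{kap} gives its dimension.

Let $f$ range over a compact subset of $A_\gamma$. These maps are equicontinuous, and
$|f_Q|\ge c$ on $S^m$ for some $c>0$. If $(f,T,[\xi])\in Y$, then $|\phi|\ge c$ on $T$, and
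$\phi$ changes sign along every arc. The lengths of the arcs are therefore bounded below, so
$T$ stays in a compact subset of $\mathcal T$. Since $|\phi|\ge c$ on $T$, alternation is
preserved under limits. Hence $\pi$ is proper.

(ii) For $l\in I\setminus\{j\}$ we have $f_l\in\HH_d$ and $f_l=\xi_l\phi$ on $T$. This forces
$\xi_l=0$, so $\xi=\pm\mathbf e_j$. Hence $T\subset S(f)$, and $f_j$ alternates on $T$. An
$h\in\HH_d$ with $hf_j>0$ on $S(f)$ would alternate too, which is impossible.
\end{proof}

\begin{lmm}\label{point}
There is an $f^0\in A_{\delta'}$ such that $\pi^{-1}(f^0)$ is a single point $y^0$, the map
$d\pi$ is injective at $y^0$, and the image of $d\pi$ together with $V_{\delta'}$ spans
$V_\gamma$.
\end{lmm}

\begin{proof}
Fix $T=\{x_1,\dots,x_{d+2}\}$ on a line $\ell$, and write $Q^-=Q\setminus\{j\}$. Let
$E\subset V_{\delta'}$ be the subspace defined by $f_l|_T=0$ for $l\in Q^-$. Each of the
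following holds for all $f\in E$ outside a semialgebraic set of positive codimension.
\begin{enumerate}
\item[(a)] The common zeros of the $f_l$, $l\in Q^-$, are exactly the points of $T$.
\item[(b)] For $Q'\in\QQ$ with $Q'\ne Q$, the $f_l$, $l\in Q'$, have no common zero.
\item[(c)] At each point of $T$, the $df_l$, $l\in Q^-$, span the cotangent space.
\end{enumerate}
Indeed, each coordinate may be changed by any multiple of a linear form vanishing on $\ell$.
So evaluation $E\to\R^q$ is onto at every point off $\ell$. As $|Q^-|>m$ and $|Q'|>m$, a
generic $f$ has no common zeros of either kind off $\ell$. On $\ell$, assertion (a) follows
from \eqref{high}: a non-zero binary form of degree $d+2$ vanishing on $T$ has no other zero,
and two generic forms of degree $\ge d+2$ vanishing on $T$ have no other common zero.
Assertion (b) on $\ell$ holds because $Q'\setminus Q$ contains two indices, and their
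coordinates are unconstrained. For (c), a coordinate of degree $\ge d+2$ can be given a simple
zero along $\ell$, and the other $\nu-2\ge m$ coordinates can be given arbitrary differentials
conormal to $\ell$. So (c) is a non-empty Zariski open condition.

That $f_j\in\HH_{d+2}$ alternates on $T$ is a non-empty open condition. Choose $f^0\in E$
satisfying it as well as (a), (b) and (c). Then $f^0\in A_{\delta'}$. By (a) and Lemma
\ref{cycle}(ii), the only point over $f^0$ is $y^0=(f^0,T,[\mathbf e_j])$.

Near $y^0$ write $[\xi]=[\mathbf e_j+\sum_{l\in I\setminus\{j\}}\eta_l\mathbf e_l]$, and put
$\eta_l=0$ for $l\in Q\setminus I$. Then $Y$ is defined by the independent equations
$f_l(x_a)=\eta_lf_j(x_a)$. Its tangent space at $y^0$ is given by
\begin{equation}\label{tan}
\dot f_l(x_a)+df^0_l(\dot x_a)=\dot\eta_l\,f^0_j(x_a)
\qquad(l\in Q^-,\ 1\le a\le d+2).
\end{equation}

Suppose that $\dot f=0$. Let $\Pi\subset\R^{m+1}$ be the plane of $\ell$. Since the points stay
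collinear, there is a linear map $M:\Pi\to\R^{m+1}$ with $\dot x_a-Mx_a\in\Pi$ for all $a$.
For $l\in I\setminus\{j\}$ the form $f^0_l$ has degree $d$, so it vanishes on $\Pi$. Hence
$df^0_l(\dot x_a)$ is the value at $x_a$ of $x\mapsto(df^0_l)_x(Mx)$, which is a form of degree
$d$ on $\Pi$. As $f^0_j$ alternates on $T$, \eqref{tan} forces $\dot\eta_l=0$. Then (c) gives
$\dot x_a=0$ for all $a$. Thus $d\pi$ is injective.

Finally let $u\in V_\gamma$. We solve \eqref{tan} with $\dot x=0$ and $\dot f=u-v$ for some
$v\in V_{\delta'}$. For $l\in Q\setminus I$ we have $\delta_l\ge d+1$, so $v_l$ can be chosen
equal to $u_l$ on $T$. For $l\in I\setminus\{j\}$, the values on $T$ of the elements of $\HH_d$
form a hyperplane in $\R^{d+2}$ that does not contain the values of $f^0_j$. So suitable $v_l$
and $\dot\eta_l$ exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realsharp}]
By Lemma \ref{cycle}, the closed set $\pi(Y)$ misses $B$, and hence $A_\delta$. The mod $2$
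intersection number with the proper map $\pi$ is therefore a homomorphism
$H_\kappa(A_\gamma,A_\delta)\to\Z/2$.

By Lemma \ref{point} and properness, there is a small $\kappa$-disc in $A_{\delta'}$ which meets
$\pi(Y)$ only at its centre $f^0$, and is transverse to $\pi$ there. By Proposition \ref{codim},
its boundary can be moved into $B$ by a homotopy small enough to miss $\pi(Y)$. By Lemma
\ref{convex}, it can then be moved within $B$ into $A_\delta$. The disc together with these
homotopies is a relative cycle with intersection number $1$.
\end{proof}

\section{The proofs of the main results.}\label{s7}

Assume \eqref{ass}. On $\C^r$ we use the $q=2r$ real coordinates
$\operatorname{Re}w_i\pm\operatorname{Im}w_i$, and we give both the degree $d_i$. In these
coordinates the base point $(1,\dots,1)\in\C^r$ is $(1,\dots,1)\in\R^q$. A primitive collection
$P$ determines a set $Q$ of real coordinates with
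\[
|Q|=2|P|\ge m+2,\qquad d_Q=d_P,\qquad b_Q=2b_P .
\]
For this family $\QQ$ we have $\R^q\setminus Z=U_\Sigma$. In the free, based and restricted
cases, $A_\delta$ is $A_{D,\Sigma}(m)$, $A_D(m,\XS)$ and $A_D(m,\XS;g)$, and $\kappa(\delta)-1$
is $N(D;m)$, $N^*(D;m)$ and $N'(D;m)$, respectively.

\begin{lmm}\label{lift}
The homotopy fibres of $j_D$, $i_D$ and $i'_D$ are weakly equivalent to those of
$A_\delta\subset\FF$ in the corresponding case.
\end{lmm}

\begin{proof}
By \eqref{ass}, the element $((-1)^{d_1},\dots,(-1)^{d_r})$ lies in $G_\Sigma$. Let $\Z/2$ act on
$U_\Sigma$ through this element and on $S^m$ antipodally. The elements of $\FF$ are the sections
of $(S^m\times U_\Sigma)/(\Z/2)\to\RP^m$ with the prescribed values on $L$. The total space is a
principal $G_\Sigma$-bundle over $\RP^m\times\XS$. Hence $u\mapsto p\circ u$ is a Serre fibration.
As $\FF$ is connected, its image is the target of $j_D$, $i_D$ or $i'_D$.

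The fibre is $\Map((\RP^m,L),(G_\Sigma,1))$, whose $i$-th homotopy group is
$H^{1-i}(\RP^m,L;\Z^{r-n})$. Since $m\ge2$, the group $H^1$ vanishes in all three cases. So the
fibre is weakly contractible when $L\ne\emptyset$, which settles $i_D$ and $i'_D$.

When $L=\emptyset$, the inclusion of the constant maps $G_\Sigma$ into the fibre is a weak
equivalence. The map $A_{D,\Sigma}(m)\to\widetilde{A_D}(m,\XS)$ is a principal $G_\Sigma$-bundle,
being the pull-back of $p$ under evaluation at $o$. Thus $A_\delta\subset\FF$ is a map of
fibrations over $j_D$ which is a weak equivalence on the fibres. This settles $j_D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{free}]
Both follow from Theorem \ref{real} and Lemma \ref{lift}.
\end{proof}

For part (ii) of Theorem \ref{sharp} we need a generalization of a lemma of Weiss. A map is a
\emph{Serre microfibration} if homotopies of discs can be lifted for some positive time. The
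restriction of a Serre fibration to an open set is an example.

\begin{lmm}[{\cite[Proposition 2.6]{GRW}}]\label{micro}
A Serre microfibration with $N$-connected fibres is an $(N+1)$-connected map.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The real coordinates come in pairs, so the hypotheses of Theorem \ref{realsharp} hold. Hence
$H_{N+1}(\FF,A_\delta;\Z/2)\ne0$. Since $j_D$ is $N$-connected and $G_\Sigma$ is connected, the
relative Serre spectral sequence of the fibrations in Lemma \ref{lift} identifies this group with
$H_{N+1}(j_D;\Z/2)$.

(ii) Write $A(m)\subset\FF(m)$ for the spaces of the free case. Let $\mathcal E\subset\FF(m)$
consist of the maps whose restriction to $S^{m-1}$ lies in $A(m-1)$. Restriction
$\FF(m)\to\FF(m-1)$ is a Serre fibration, and $A(m-1)\subset\FF(m-1)$ is $(N+2)$-connected by
Theorem \ref{real}. So $\mathcal E\subset\FF(m)$ is $(N+2)$-connected.

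Let $\mathcal W$ be the space of paths $\omega:[0,1]\to\FF(m)$ such that $\omega(0)\in A(m)$ and
$\omega(t)|_{S^{m-1}}$ is independent of $t$. It deformation retracts onto the space $A(m)$ of
constant paths. Consider the map $\mathcal W\to\mathcal E$, $\omega\mapsto\omega(1)$. If the
condition of avoiding $Z$ is dropped, it becomes a surjection of Banach spaces. This surjection
has a continuous linear section: send $u$ to the straight path from $u|_{S^{m-1}}$, regarded as a
tuple of forms in $z_0,\dots,z_m$, to $u$. So $\mathcal W\to\mathcal E$ is a Serre
microfibration. Its fibres are homotopy fibres of the inclusions $A_\delta\subset\FF$ of the
restricted case, for the various $g$.

If every $i'_D$ were $(N+1)$-connected, these fibres would be $N$-connected by Lemma \ref{lift}.
By Lemma \ref{micro}, $A(m)\subset\mathcal E$ would be $(N+1)$-connected, and hence so would
$A(m)\subset\FF(m)$. This contradicts the proof of (i).
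\end{proof}

\begin{proof}[Proof of Corollary \ref{cpn}]
There is one primitive collection $P$, with $|P|=n+1$ and $b_P=0$. So Theorems \ref{free} and
\ref{sharp} give the claim for $j_D$. The evaluations at $o$, from $A(m)$ and from $\FF(m)$ to
$\C^{n+1}\setminus\{0\}$, are $GL_{n+1}(\C)$-equivariant maps to a homogeneous space. They are
therefore fibre bundles, and their fibres are the spaces of the based case. By Lemma \ref{lift},
$i_D$ and $j_D$ have the same connectivity.
\end{proof}

\section{Some further facts and open problems.}\label{s8}

\paragraph{Real projective targets.}
Let $1\le m<n$ and $d\ge1$. Let $A\subset\HH_d^{n+1}$ be the space of tuples with no common real
zero. Its image in $\Map(\RP^m,\RP^n)$, with the subspace topology, is the space
$\Alg_d(\RP^m,\RP^n)$ of algebraic maps of degree $d$. Let $\Map_d(\RP^m,\RP^n)$ be the component
containing it. The first assertion below, together with its based version, is Conjecture 3.8 of
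\cite{AKY}. The case $m=1$ is treated in \cite{KY2}.

\begin{thm}\label{rpn}
The projection $A/\R^*\to\Alg_d(\RP^m,\RP^n)$ is a homotopy equivalence. The inclusion
$\Alg_d(\RP^m,\RP^n)\subset\Map_d(\RP^m,\RP^n)$ is $\bigl((n-1)(d+1)-2m+1\bigr)$-connected, and
this number cannot be increased.
\end{thm}

\begin{proof}
Let $\bar A=\{f/|f|: f\in A\}\subset\Map(S^m,S^n)$, so that $\Alg_d(\RP^m,\RP^n)=\bar A/\pm$.
For $u\in\bar A$ and $0<t\le1$ put
\[
K(u,t)=\{f\in\HH_d^{n+1}:\langle f,u\rangle>(1-t)|f|\text{ on }S^m\}\subset A .
\]
This set is convex and contains every $f$ with $f/|f|=u$. For fixed $f$, the condition
$f\in K(u,t)$ is open in $(u,t)$. A partition of unity gives a continuous choice
$\sigma(u,t)\in K(u,t)$. Replacing it by $\frac12(\sigma(u,t)-\sigma(-u,t))$, we may assume that
it is odd in $u$.

The map $\sigma(u,t)/|\sigma(u,t)|\in\bar A$ is uniformly within $\sqrt{2t}$ of $u$. It therefore
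extends continuously by the identity at $t=0$. For $f\in A$, the segment from $f$ to
$\sigma(f/|f|,1)$ lies in $K(f/|f|,1)$. Hence $\sigma(\cdot,1)$ is an equivariant homotopy
inverse of $A\to\bar A$. Since $A/\pm\to A/\R^*$ is a homotopy equivalence, the first assertion
follows.

Now apply Theorems \ref{real} and \ref{realsharp} with $q=n+1$ and $\QQ=\{\{1,\dots,q\}\}$. The
space $\FF$ deformation retracts onto its subspace of maps to $S^n$, which is a double cover of
$\Map_d(\RP^m,\RP^n)$. So $A\subset\FF$ and $A/\pm\to\Map_d(\RP^m,\RP^n)$ have the same homotopy
fibres.
\end{proof}

The based version of the first assertion has the same proof. One imposes the convex condition
$f(o)=(1,0,\dots,0)$ throughout and omits the symmetrization.

\begin{rmk}
For systems of $k$ quadrics in three variables, $k\ge4$, our results place the first relative
class in dimension $3k-8$. For even $k$, Vassiliev \cite{Va2} computed the rational Poincar\'e
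polynomial of $A$ to be $(1+t^{k-1})(1+t^{3k-9}+t^{5k-14})$. The space $\FF$ has the rational
homology of $S^{k-1}$. The first discrepancy is thus an extra class of $A$ in dimension $3k-9$,
in agreement with our value.
\end{rmk}

\paragraph{Open problems.}
We have not found the exact additive constant for $i'_D$, for $i_D$ with a general toric target,
or for $j_D$ in the degrees excluded from Theorem \ref{sharp}. The toric analogue of the first
assertion of Theorem \ref{rpn}, conjectured in \cite{KOY}, is not settled here either. Two tuples
representing the same map to $\XS$ may differ by complex valued factors, so the convexity used
above is not available.

\end{document}
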